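# Robust chaotic chimeras in a parametrically driven dissipative lattice: existence, confinement, and extensive Lyapunov spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic chimeras of the parametrically driven damped discrete nonlinear Schrödinger equation are irregularly oscillating patches surrounded by the stable zero state. They have been known from simulations. We prove that such states exist as attractors, in the infinite lattice and in finite chains, for an open set of parameters in the strong-drive regime. At each point of this set there are chimeras of arbitrarily large width. Every trajectory starting near one of them remains confined and has a positive largest Lyapunov exponent. The number of positive exponents and the topological entropy grow at least linearly with the width. The proof reduces a cluster of six breathing solitons to the Lorenz equations with their classical coefficients.

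## 1. Introduction

An array of identical oscillators can divide spontaneously into an ordered and a disordered domain. Such chimera states were identified in nonlocally coupled ensembles [1,2] and later in nearest-neighbor chains, including arrays of optical resonators [3]. A persistent difficulty is that a finite simulation cannot distinguish a chaotic attractor from a long transient, or from a stable cycle of very long period.

A basic model for driven arrays is the discrete nonlinear Schrödinger (DNLS) equation with loss and parametric gain. Its solitons become unstable when their internal mode meets the phonon band [4], and with damping this instability produces Hopf bifurcations [5]. Cabanas *et al.* [6] found numerically that the model also supports self-confined patches with a positive largest Lyapunov exponent, which they called chaotic chimeras. Subsequent work on chaos in the corresponding continuous medium is numerical as well [7,8].

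Analytical approaches to localized chaos concern other systems. Continuation from the uncoupled limit [9] requires a chaotic individual oscillator, whereas a DNLS site is a planar system without even a limit cycle. Chaotic weak chimeras have been constructed in populations of phase oscillators [10]. The closest result is due to Turaev and Zelik [11], who built on Ref. [12] to obtain chaotic soliton pairs and positive space-time entropy in a quintic Ginzburg–Landau equation. Their chaotic solutions come from hyperbolic invariant sets, which are not shown to attract.

Here we prove that the lattice of Ref. [6] has chaotic chimeras that are attractors. The chaos is *robust*: it holds for all nearby initial data and throughout an open set of parameters, with no periodic windows. It is also *extensive*: the number of positive Lyapunov exponents is at least proportional to the width of the patch.

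Several known ideas enter the proof. Placing chaotic bound states far apart is the strategy of Refs. [11,12]. Interacting oscillating solitons were described by coupled amplitude equations in Ref. [13]. Lorenz-type equations are known to arise near symmetric and weakly dissipative instabilities [14–16]. Assigning a separate field to each soliton follows Scheel and Wright [17]. The only computer-assisted ingredient is Tucker's theorem on the Lorenz attractor [18].

Section 2 states the result and analyzes a single soliton. Section 3 constructs the chaotic cluster and then the chimeras. Section 4 discusses the scope of the result.

## 2. The model and analytical results

### 2.1. The lattice equation and the main result

The model of Ref. [6] is

$$
\dot A^j=-i\epsilon(A^{j+1}+A^{j-1}-2A^j)+\gamma (A^j)^*-i\nu A^j-\alpha A^j-i|A^j|^2A^j, \tag{1}
$$

with coupling $\epsilon>0$, drive $\gamma>0$, detuning $\nu$ and damping $\alpha>0$. It defines a smooth flow $\Phi_t$ on $\ell^2(\mathbb Z)$, regarded as a real Hilbert space. We also consider chains $1\le j\le N$ with the Neumann conditions $A^0=A^1$, $A^{N+1}=A^N$.

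Let $s_k(M)=\sup_{\dim F=k}\min_{v\in F,\|v\|=1}\|Mv\|$ be the singular values of an operator $M$. The lower Lyapunov exponents of a trajectory are

$$
\lambda_k(A)=\liminf_{t\to\infty}t^{-1}\ln s_k\big(D\Phi_t(A)\big).
$$

We use the scaled damping and detuning

$$
a=\frac{\sqrt{24}\,\alpha}{5\epsilon},\qquad \delta=\frac{3(\nu+5\gamma-2\epsilon)}{5\epsilon}. \tag{2}
$$

**Theorem.** *Every neighborhood of the point $(a,\delta)=(16/(5\sqrt{41}),0)$ contains a nonempty open set $\mathcal O$ for which the following holds, with some integer $W$ and positive constants $\gamma_0,c,C$.*

*Let $(a,\delta)\in\mathcal O$ and $\gamma>\gamma_0\epsilon$. For every $n\ge1$, Eq. (1) has a compact invariant set $\mathcal A_n$ that uniformly attracts an open neighborhood $U_n$ of itself, with these properties.*

1. *Confinement. Every state in $\mathcal A_n$ satisfies $|A^j|\le C\sqrt\gamma\,(5/6)^{\operatorname{dist}(j,[1,nW])}$, while $|A^j|^2>5\gamma$ at $6n$ fixed sites of $[1,nW]$.*
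2. *Lyapunov spectrum. For every $A\in U_n$ and every $k\le\lceil cn\rceil$, one has $\lambda_k(A)\ge c\epsilon$.*
3. *Entropy. The topological entropy of the flow on $\mathcal A_n$ is at least $c\epsilon n$.*

*The same statements hold in every Neumann chain with $N\ge nW$ sites.*

These parameters have $\nu\approx-5\gamma$. They satisfy the conditions $\nu<0$, $\gamma^2<\alpha^2+\nu^2$ under which the zero background is stable [6].

### 2.2. Resonant amplitude equations

Rescale $t$ and $A$ so that $\gamma=1$. Then $\epsilon$ is small, while $a$ and $\delta$ stay bounded. With $A^j=e^{-i\pi/4}z_j$ and $\mu=2\epsilon-\nu=5-5\epsilon\delta/3$,

$$
\dot z_j=i(\mu z_j+z_j^*-|z_j|^2z_j)-\alpha z_j-i\epsilon(z_{j+1}+z_{j-1}). \tag{3}
$$

At $\epsilon=0$, each site $z=u+iv$ obeys $\dot u=H_v$, $\dot v=-H_u$, where $H=I^2/4-3u^2-2v^2$ and $I=|z|^2$. The *empty* state $z=0$ and the *occupied* state $z=\sqrt6$ are centers with the same frequency $\Omega=\sqrt{24}$. This is the collision of frequencies studied in Ref. [4].

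The nonlinear frequency shifts follow from $\dot I=4uv$, which gives

$$
\dot I^2=(12I-I^2+4H)(I^2-8I-4H).
$$

Near $z=0$, put $H=-\mathcal E$. The right-hand side is $(I-I_1)(I_2-I)(12-I_1-I)(8-I_2-I)$, with $I_1\simeq\mathcal E/3$ and $I_2\simeq\mathcal E/2$, and $I$ oscillates twice per period. Near $z=\sqrt6$, put $H=\mathcal E-9$ and $I=6+2\sqrt{\mathcal E}\cos\vartheta$. Then $\dot\vartheta^2=24+8\sqrt{\mathcal E}\cos\vartheta-4\mathcal E\sin^2\vartheta$. Expanding the two period integrals gives the frequency

$$
\Omega\Big(1-\frac{g\,\mathcal E}{192}+O(\mathcal E^2)\Big),\qquad g=17\ \text{(empty)},\quad g=12\ \text{(occupied)}. \tag{4}
$$

Write the deviation from a center as $\xi\operatorname{Re}\varphi+i\eta\operatorname{Im}\varphi+O(|\varphi|^2)$, where

$$
(\xi,\eta)=\big((2/3)^{1/4},(3/2)^{1/4}\big)\ \text{(empty)},\qquad (\xi,\eta)=\big(-6^{-1/4},6^{1/4}\big)\ \text{(occupied)}.
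$$

In both cases $\mathcal E\simeq\Omega|\varphi|^2/2$. By Eq. (4), the Poincaré normal form of a site is $\dot\varphi=i(\Omega-g|\varphi|^2/16)\varphi+O(|\varphi|^4)$.

Now let $\mathcal J=\{j_1<j_2<\dots\}$ be a finite set of occupied sites, at least three sites apart and away from the ends of the chain. As usual near the uncoupled limit [19], the implicit function theorem continues this pattern to a stationary state. Applied in a weighted supremum norm, it bounds the correction at site $j$ by $C\epsilon\,2^{-\operatorname{dist}(j,\mathcal J)}$. All constants in this subsection are independent of $\mathcal J$.

Apply the on-site transformations to the deviations from this state. We obtain

$$
\dot\varphi_j=i(\Omega-g_j|\varphi_j|^2/16)\varphi_j+\epsilon(M_1\varphi+M_2\varphi^*)_j+O(|\varphi|^4+\epsilon|\varphi|^2+\epsilon^2|\varphi|),
$$

where $M_1,M_2$ are tridiagonal and the smooth remainder involves only nearest neighbors. The change $\varphi\mapsto\varphi+\epsilon M_2\varphi^*/(2i\Omega)$ removes $M_2$ and preserves the order of the remainder.

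The diagonal of $\epsilon M_1$ is the first-order shift of the on-site eigenvalue. The stationary field is $O(\epsilon)$ at empty sites, and at occupied sites it is within $O(\epsilon^2)$ of the equilibrium of Eq. (3) without its last term. Up to $O(\epsilon^2)$, the on-site eigenvalues are therefore $-\alpha+i\sqrt{\mu^2-1}$ and $-\alpha+2i\sqrt{\mu+1}$. The second frequency exceeds the first by $5\epsilon\delta/\Omega+O(\epsilon^2)$.

For neighbors $j,j'$, the last term of Eq. (3) gives

$$
(M_1)_{jj'}=-i\,\frac{\xi_j\xi_{j'}+\eta_j\eta_{j'}}{2\xi_j\eta_j}.
$$

This equals $-5i/\Omega$ if both sites are empty, $-i/\sqrt3$ if $j'$ is occupied, and $i/\sqrt3$ if $j$ is occupied. A Neumann end counts as a bond from an empty site to itself.

Finally, put $\tau=5\epsilon t/\Omega$ and $\varphi=(80\epsilon/\Omega)^{1/2}e^{it\sqrt{\mu^2-1}}\psi$. For $\sup_j|\psi_j|\le1$, Eq. (1) is exactly equivalent to

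$$
\partial_\tau\psi=L\psi+\mathcal N(\psi,\tau),\qquad \mathcal N=\mathcal N_3+R,\qquad \mathcal N_3(\psi)_j=-ig_j|\psi_j|^2\psi_j. \tag{5}
$$

Here $L=L_0+\sum_kV_k$ and $(L_0\psi)_j=-a\psi_j-i(\psi_{j+1}+\psi_{j-1})$. The operator $V_k$ is the translate to $j_k$ of an operator $V$ with three nonzero rows,

$$
(V\psi)_0=i\delta\psi_0+i(\kappa+1)(\psi_1+\psi_{-1}),\qquad (V\psi)_{\pm1}=-i(\kappa-1)\psi_0,\qquad \kappa=\frac{\sqrt8}{5}.
$$

The remainder satisfies

$$
R(0,\tau)=0,\qquad |\partial R_j/\partial\psi_{j'}|\le C\sqrt\epsilon\;2^{-|j-j'|}, \tag{6}
$$

and $DR$ is uniformly Lipschitz on $\ell^2$ in this region. The exponential tail in Eq. (6) comes from inverting the transformation that removed $M_2$.

### 2.3. Stability of a single soliton

Take $\mathcal J=\{0\}$ and define

$$
r=(1+2\kappa^2)^{-1/2}=\frac5{\sqrt{41}},\qquad q=\frac65 .
$$

We will use the inequalities

$$
qr<1<q^2r,\qquad q-q^{-1}=\frac{11}{30}<\frac{16}{5\sqrt{41}}=r^{-1}-r. \tag{7}
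$$

Let $\mathcal X$ be the Hilbert space with squared norm $\sum_jq^{2|j|}|\psi_j|^2$. In $\mathcal X$, the Hermitian part of $L_0+a$ has norm at most $q-q^{-1}$. Since $V$ has finite rank, the spectrum of $L+a$ in $\operatorname{Re}\zeta>11/30$ consists of isolated eigenvalues $\zeta$.

An eigenvector must have the form $f_0=1$, $f_j=\kappa\rho^{|j|}$ for $j\neq0$, where

$$
|\rho|<1,\qquad \zeta=-i(\rho+\rho^{-1}),\qquad r^{-2}\rho^2+\delta\rho+1=0. \tag{8}
$$

Put $\delta=-2r^{-1}\sin\theta$, with $\theta$ small. Exactly one root gives $\operatorname{Re}\zeta>0$, namely

$$
\rho=-ire^{i\theta},\qquad \zeta=r^{-1}e^{-i\theta}-re^{i\theta}.
$$

The Hopf threshold is thus $a=a_H(\theta)=(r^{-1}-r)\cos\theta$. By Eq. (7), $f\in\mathcal X$, and near the threshold the rest of the spectrum of $L$ lies strictly in the left half-plane.

The operator $L$ is symmetric for the bilinear form $[\psi,\psi']=\psi_0\psi_0'-\sum_{j\ne0}\psi_j\psi_j'$. Summing geometric series gives

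$$
[f,f]=\frac{41(1+e^{2i\theta})}{41+25e^{2i\theta}},\qquad [f,\mathcal N_3(f)]=-i\Big(12+\frac{2176\,e^{2i\theta}}{1681+625e^{2i\theta}}\Big).
$$

Since $[f,f]\ne0$, the eigenvalue is simple, with spectral projection $f[f,\cdot]/[f,f]$. The cubic coefficient of the critical mode is

$$
G(\theta)=\frac{[f,\mathcal N_3(f)]}{[f,f]}=-4i\,\frac{(41+25e^{2i\theta})(123+59e^{2i\theta})}{(1+e^{2i\theta})(1681+625e^{2i\theta})}.
$$

In particular,

$$
iG(0)>0,\qquad \frac{d\arg G}{d\theta}(0)=2\Big(\frac{25}{66}+\frac{59}{182}-\frac12-\frac{625}{2306}\Big)<0. \tag{9}
$$

The bifurcation therefore changes from subcritical to supercritical at $\theta=0$. Nearby, the ratio of nonlinear damping to nonlinear frequency shift takes every small value.

We also need the overlap with the translate $f^{(D)}$ of $f$ by $\pm D$ sites, $D\ge3$. Directly,

$$
[f,Vf^{(D)}]=i\kappa\rho^D\{\delta+(\kappa+1)(\rho+\rho^{-1})+2\kappa(\kappa-1)\rho\}.
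$$

Eliminating $\delta$ by Eq. (8), we find

$$
\frac{[f,Vf^{(D)}]}{[f,f]}=K(\theta)\rho^D,\qquad K(\theta)=\frac{i\kappa^2(\rho^{-1}-\rho)}{[f,f]}\ne0. \tag{10}
$$

## 3. Localized states

### 3.1. Dynamical indicators

A positive Lyapunov exponent need not survive a perturbation, so we use a stronger indicator, a version of the pseudohyperbolicity of Turaev and Shilnikov [20].

By an attractor we mean a compact invariant set that uniformly attracts a neighborhood; transitivity is not required. An attractor $\Lambda$ of a flow $\Phi_t$ is called *pseudohyperbolic* if it carries a continuous invariant field $E$ of finite-dimensional subspaces such that, for $t\ge0$,

$$
|\det D\Phi_t|_E|\ge C^{-1}e^{c_0t},\qquad \|(D\Phi_t|_E)^{-1}\|\le Ce^{\omega_1t},\qquad \|D\Phi_t\bmod E\|\le Ce^{-\omega_2t}. \tag{11}
$$

Here $c_0>0$ and $0<\omega_1<\omega_2$. The last norm is that of the map induced on the quotient by $E$. Four facts will be used.

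**(P1) The Lorenz attractor.** Consider

$$
\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3. \tag{12}
$$

By Refs. [18,21] (see Ref. [22], Sec. 2), this system has a singular hyperbolic attractor. That is, its tangent space has a dominated splitting into a contracted line and a plane $E$ in which area grows exponentially. Its only equilibrium is the origin.

The divergence is $-41/3$, so Eq. (11) holds with $\omega_2=41/3$. At the origin, the smaller exponent in $E$ is $-8/3$. Any other ergodic measure has one zero and one positive exponent in $E$. The semi-uniform ergodic theorem [23] turns a strict bound on the exponents of all ergodic measures into a uniform bound, so we may take $\omega_1=3$.

**(P2) Persistence.** In finite dimensions, a pseudohyperbolic attractor persists under $C^1$-small changes of the vector field [20]. The trapping region and the cone conditions expressing Eq. (11) are open conditions. A rotation symmetry of both fields is inherited by choosing a symmetric trapping region.

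**(P3) Phase rotation.** Suppose a flow commutes with a free circle action and the quotient flow has a pseudohyperbolic attractor. Then its preimage is pseudohyperbolic, with $E$ enlarged by the direction of rotation. Indeed, this direction neither grows nor decays exponentially, and the growth rate of a block-triangular linear system is the largest rate of its diagonal blocks.

**(P4) Slow manifolds.** Consider $\dot w=hF_1(w,y)$, $\dot y=By+hF_2(w,y)$. Here $w$ is finite-dimensional, $y$ lies in a Hilbert space, $B$ is bounded with $\|e^{Bt}\|\le Ce^{-\omega t}$, and $F_1,F_2$ are polynomials with bounded coefficients. Over any given ball, for small $h$, there is a locally invariant, exponentially attracting manifold [24,25]

$$
y=-hB^{-1}F_2(w,0)+O(h^2).
$$

The estimate holds with any prescribed finite number of derivatives. The manifold inherits isometric symmetries, and is as smooth in parameters as in $w$.

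A pseudohyperbolic attractor inside this manifold is also pseudohyperbolic for the full system. One can take $\omega_1=O(h)$, while the additional diagonal block of the quotient map decays at a rate of at least $\omega/2$.

### 3.2. A Lorenz attractor in a chain of six oscillators

Six solitons with gaps $d,d,d+m,d,d$ will be shown in Sec. 3.3 to obey, as $d\to\infty$,

$$
\dot w_k=\sigma w_k+G(\theta)|w_k|^2w_k+J_{k-1}w_{k-1}+J_kw_{k+1},\qquad k=1,\dots,6. \tag{13}
$$

The couplings are $J_0=J_6=0$, $J_3=e^{i\phi}\rho(\theta)^m$, and $J_k=e^{i\phi}$ otherwise.

**Proposition 1.** *For all large $m\equiv3\pmod4$ there are real $\sigma,\phi,\theta$, with $\theta\to0$ as $m\to\infty$, for which Eq. (13) has a rotation-invariant pseudohyperbolic attractor with $\dim E=3$.*

*Proof.* Let $c_1,c_2,c_3$ be real numbers, to be chosen below. Define $h>0$, $\theta$, $\phi$ and $\sigma$ successively by

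$$
2h\sqrt{1+h^2c_2^2}=r^m,\qquad \arg\big(iG(\theta)\big)=-\arctan(hc_3),
$$

$$
\phi=-m\theta-\arctan(hc_2),\qquad \sigma=\tfrac12h^2c_1-\sqrt2\cos\phi .
$$

By Eq. (9), $\theta=O(h)$, and hence $\phi=O(mr^m)\to0$. Also $J_3=2h(i+hc_2)$. After rescaling the amplitude and passing to a rotating frame, Eq. (13) becomes

$$
\dot w=-e^{i\phi}\mathsf Dw+h\Big[2(i+hc_2)\mathsf Cw-\tfrac83(i+hc_3)|w|^2w+\tfrac12hc_1w\Big]. \tag{14}
$$

Products are taken componentwise, and $\mathsf Cw=(0,0,w_4,w_3,0,0)$. On each of the triples $(w_1,w_2,w_3)$ and $(w_6,w_5,w_4)$, the matrix $\mathsf D$ is $\sqrt2$ minus the adjacency matrix. Its eigenvalues are $0,\sqrt2,2\sqrt2$. The first and last have eigenvectors $e_\pm=(1,\pm\sqrt2,1)/2$, respectively.

*Reduction to a dimer.* Write the triples as $p_1e_++y_1$ and $p_2e_++y_2$, with $y_1,y_2\perp e_+$. Let $Q$ be the orthogonal projection onto $e_+^\perp$, and put

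$$
u_1=\tfrac83e_+^3=e_+-\tfrac13e_-,\qquad u_2=(0,0,1),\qquad B_{kl}=u_k\cdot\mathsf D^{-1}Qu_l .
$$

Then $B_{11}=2b$ and $B_{12}=-3b$, where $b=1/(36\sqrt2)$. By (P4), the slow manifold is

$$
y_1=-ih\,\mathsf D^{-1}Q\,(|p_1|^2p_1u_1-p_2u_2)+O(h^2+h|\phi|),
$$

and symmetrically for $y_2$.

In the time $ht$, the terms of $\dot p_1$ that are linear in $y$ are, to leading order, $-i(2|p_1|^2u_1\cdot y_1+p_1^2\,u_1\cdot y_1^*)+iu_2\cdot y_2$. Substitution gives

$$
\dot p_1=-i|p_1|^2p_1+\tfrac i2p_2+h\big[(c_1-2B_{22})T_1+c_2T_2+c_3T_3+2bT_4-3bT_5+O(h+|\phi|)\big], \tag{15}
$$

with the terms $T_k$ listed in the table below. The equation for $p_2$ follows by exchanging the indices.

Remove the common phase by setting

$$
S=|p_1|^2+|p_2|^2,\qquad X=|p_1|^2-|p_2|^2,\qquad P+iY=2p_1p_2^*.
$$

Near $(X,Y,S)=(0,0,1)$, on the branch $P=-\sqrt{S^2-X^2-Y^2}$, Eq. (15) takes the form

$$
\dot X=Y+hF^X,\qquad \dot Y=-(1+P)X+hF^Y,\qquad \dot S=hF^S. \tag{16}
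$$

By the exchange symmetry, $F^X$ and $F^Y$ are odd in $(X,Y)$, and $F^S$ is even. At $(0,0,1)$ and $h=\phi=0$, define

$$
\beta=(\beta_0,\beta_1,\beta_2,\beta_3)=\big(F^S,\ -\partial_XF^X-\partial_YF^Y,\ -\partial_SF^S,\ -\partial_X^2F^S\big).
$$

The five terms contribute as follows.

| Term in $\dot p_1$ | $F^X$ | $F^Y$ | $F^S$ | $\beta$ |
|---|---|---|---|---|
| $T_1=p_1/2$ | $X$ | $Y$ | $S$ | $(1,-2,-1,0)$ |
| $T_2=p_2/2$ | $0$ | $0$ | $P$ | $(-1,0,1,-1)$ |
| $T_3=-\lvert p_1\rvert^2p_1$ | $-2SX$ | $-SY$ | $-S^2-X^2$ | $(-1,3,2,2)$ |
| $T_4=-\lvert p_1\rvert^4p_1$ | $-\frac12(3S^2+X^2)X$ | $-\frac12(S^2+X^2)Y$ | $-\frac12(S^2+3X^2)S$ | $(-\frac12,2,\frac32,3)$ |
| $T_5=(2\lvert p_1\rvert^2+\lvert p_2\rvert^2)p_2-p_1^2p_2^*$ | $0$ | $-2PY$ | $2SP$ | $(-2,-2,4,-2)$ |

The fixed terms $2bT_4-3bT_5$ contribute $b(5,10,-9,12)$. We choose

$$
(c_1-2B_{22},\,c_2,\,c_3)=\frac b{47}(445,\,364,\,316),
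$$

which gives

$$
\beta=\varkappa\big(0,\,11,\,\tfrac83,\,\tfrac{52}3\big),\qquad \varkappa=\frac{48b}{47}>0. \tag{17}
$$

This step is the reason for using triples. The first three rows of the table all satisfy $2\beta_3=5\beta_0+\beta_1+3\beta_2$, so they alone cannot produce Eq. (17).

*Reduction to the Lorenz equations.* Let $k_1=\partial_XF^X$ and $k_2=\partial_YF^Y$ at the same point, and put $R_0=\beta_2(270\varkappa^2+k_1k_2)$. Keeping $c_2,c_3$ fixed, determine $S_0\approx1$ and a small correction to $c_1$ from

$$
S_0-1+h\,\partial_XF^Y(0,0,S_0)=0,\qquad F^S(0,0,S_0)=h^2R_0 .
$$

At $h=\phi=0$, the Jacobian with respect to $(S_0,c_1)$ is triangular with unit diagonal, so the implicit function theorem applies. The correction to $c_1$ changes only $\sigma$.

Set $X=hx$, $Y=h^2y$, $S=S_0+h^2z$, and slow the time by a further factor $h$. Taylor's formula and the parities of $F^X,F^Y,F^S$ show that Eq. (16) converges as $m\to\infty$, in $C^1$ on bounded sets, to

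$$
\dot x=y+k_1x,\qquad \dot y=(z-\tfrac12x^2)x+k_2y,\qquad \dot z=R_0-\beta_2z-\tfrac12\beta_3x^2 .
$$

Eliminate $y$ and put $Z=R_0/\beta_2-z$. Measure $x$, $Z$ and time in the units $\varkappa$, $\varkappa^2$ and $1/\varkappa$. By Eq. (17),

$$
\ddot x+11\dot x=(270-Z-\tfrac12x^2)x,\qquad \dot Z=-\tfrac83Z+\tfrac{26}3x^2 .
$$

This is exactly Eq. (12) in the variables $x=x_1$, $\dot x=10(x_2-x_1)$, $Z=10x_3-x_1^2/2$.

By (P1) and (P2), Eq. (16) has a pseudohyperbolic attractor for large $m$. By (P3) it lifts to Eq. (15), and by (P4) to Eq. (14). Returning to the nonrotating frame composes the flow with isometries that commute with it, so Eq. (11) is preserved. ∎

### 3.3. Chaotic clusters of solitons

To treat several solitons, we give each its own field. Let $\mathcal X_k$, with norm $\|\cdot\|_k$, be the space $\mathcal X$ centered at $j_k$, and let $f^k\in\mathcal X_k$ be the translate of $f$. Divide the lattice into cells by assigning each site to the nearest point of $\mathcal J$, with ties resolved to the left. Let $\chi_k$ be the indicator of the cell of $j_k$.

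For $\psi^k\in\mathcal X_k$ ($k\ge1$) and $\psi^0\in\ell^2$, put $\Psi=\sum_{k\ge1}\psi^k$ and consider

$$
\begin{aligned}
\partial_\tau\psi^k&=L_0\psi^k+V_k(\Psi+\psi^0)+\chi_k\,\mathcal N(\Psi,\tau),\\
\partial_\tau\psi^0&=L_0\psi^0+\mathcal N(\Psi+\psi^0,\tau)-\mathcal N(\Psi,\tau).
\end{aligned} \tag{18}
$$

Adding these equations shows that $\psi=\Psi+\psi^0$ solves Eq. (5) exactly. We denote this summation map by $\Sigma$.

The definitions of the weights and cells give

$$
\|V_k\psi^l\|_k\le Cq^{-|j_k-j_l|}\|\psi^l\|_l,\qquad \|\chi_k\psi^l\|_k\le q^{1-|k-l|}\|\psi^l\|_l . \tag{19}
$$

By the second inequality, $\Sigma$ is bounded from the Hilbert sum of the component spaces to $\ell^2$, uniformly in $\mathcal J$. It also gives

$$
|\Psi_j|\le Cq^{-\operatorname{dist}(j,\mathcal J)}\max_{k\ge1}\|\psi^k\|_k. \tag{20}
$$

The *cluster system* is Eq. (18) with $R=0$, $\psi^0=0$, and six occupied sites with gaps $d,d,d+m,d,d$. It is autonomous and commutes with phase rotation.

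**Proposition 2.** *Fix $m,\sigma,\phi,\theta$ as in Proposition 1. For all large $d$ there are parameters $(\hat a,\hat\delta)$, tending to $(a_H(\theta),-2r^{-1}\sin\theta)$ as $d\to\infty$, at which the cluster system has a rotation-invariant pseudohyperbolic attractor $\Lambda$ with $\dim E=3$. Its amplitude, the rate $\omega_1$, and the angle between $E$ and the complex span of the $f^k$ all tend to zero as $d\to\infty$.*

*Proof.* The argument of $K\rho^d$ is $\arg K(\theta)+d(\theta-\pi/2)$. By the intermediate value theorem, there is $\theta_d=\theta+O(1/d)$ such that

$$
K(\theta_d)\rho(\theta_d)^d=s\,e^{i\phi},\qquad s>0,\quad s\asymp r^d .
$$

Take $\hat\delta=-2r^{-1}\sin\theta_d$ and $\hat a=a_H(\theta_d)-s\sigma$. Pass to the frame rotating with frequency $\operatorname{Im}\zeta(\theta_d)$.

The diagonal blocks of the linear part are six copies of the operator of Sec. 2.3. Each has the simple eigenvalue $s\sigma$ and is otherwise uniformly stable. By Eq. (19), the off-diagonal blocks have norm $O(q^{-d})$.

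A complex-linear change of variables within $O(q^{-d})$ of the identity therefore separates six critical amplitudes $w_k$ from a stable part. First-order perturbation theory and Eq. (10) give the critical matrix, up to an error $O(q^{-2d})$. Its diagonal entries are $s\sigma$ and its other entries are $K\rho^{|j_k-j_l|}$. The error is $o(s)$, because $q^{-2}<r$. The entries with $|k-l|>1$ are also $o(s)$.

Rescale all amplitudes by $\sqrt s$. The system now has the form required in (P4), with $h=s$, and its coefficients are bounded uniformly in $d$ by Eq. (19). Moreover,

$$
\chi_k\,\mathcal N_3\Big(\sum_lw_lf^l\Big)\longrightarrow|w_k|^2w_k\,\mathcal N_3(f^k)\quad\text{in }\mathcal X_k
$$

as $d\to\infty$, coefficient by coefficient, since $qr<1$.

In the time $s\tau$, the field on the slow manifold thus converges to Eq. (13), in $C^1$ on bounded sets. Proposition 1, (P2) and (P4) give $\Lambda$. Its amplitude is $O(\sqrt s)$, and $\omega_1=O(s)$. Since $E$ is tangent to the slow manifold, the angle is $O(q^{-d})$. ∎

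### 3.4. Chimera states

We now prove the Theorem. Choose $m$ and then $d$ large. Then $(\hat a,\hat\delta)$ is as close as desired to $(r^{-1}-r,0)$, and $\omega_1<1/4$. We remain in the rotating frame of Proposition 2, which does not affect Eq. (6).

Place one cluster at the center of each of $n$ consecutive windows of $W$ sites. Let $y_p$ collect the six fields of cluster $p$. The constants below are independent of $n$ unless they carry that subscript.

*Weakness of the interaction.* For small amplitudes, the first line of Eq. (18) can be written as

$$
\partial_\tau y_p=\mathcal F(y_p)+\mathcal G_p(y,\tau)+(V_k\psi^0)_{k\in p},
$$

where $\mathcal F$ is the cluster field at $(\hat a,\hat\delta)$ and $\mathcal G(0,\tau)=0$. For large $W$, the matrix of norms $\|\partial\mathcal G^k/\partial\psi^l\|$ has row and column sums at most

$$
C\big(q^{-W/3}+\sqrt\epsilon+|a-\hat a|+|\delta-\hat\delta|\big). \tag{21}
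$$

There are three contributions to check.

- The linear terms obey this bound by Eq. (19).
- By Eq. (6) and $q<2$, $DR$ has norm $O(\sqrt\epsilon)$ on every $\mathcal X_l$. Hence $\chi_kR$ contributes $O(\sqrt\epsilon\,q^{-|k-l|})$.
- For the cubic term, other clusters add $O(q^{-W/3})$ to $\Psi$ on the cell of $j_k$. The cluster's own field is equally small on the parts of its two outer cells that now belong to other clusters. This bounds the change in the derivatives with respect to its own components. For $l$ in another cluster, the derivative is multiplication by $O(q^{-2|j-j_k|})$ on the cell, by Eq. (20). Its norm from $\mathcal X_l$ to $\mathcal X_k$ is $O(q^{-|j_k-j_l|})$.

Given a small $\varepsilon_1>0$, we choose $W$, $\gamma_0$ and a neighborhood $\mathcal O$ of $(\hat a,\hat\delta)$ so that expression (21) is below $\varepsilon_1$. Then each $\mathcal G_p$ is $O(\varepsilon_1)$. By Schur's test, $\|D\mathcal G\|\le\varepsilon_1$ in the Hilbert sum.

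The operator $L_0+a$ is skew-adjoint on $\ell^2$, and $a>11/30$. At our small amplitudes, $\mathcal N$ has Lipschitz constant below $1/10$. Consequently $\|\psi^0\|_{\ell^2}$ decays at least as $e^{-\tau/4}$, and so do solutions of the $\psi^0$ diagonal block of the variational equation.

We restrict to $\|\psi^0\|_{\ell^2}<\varepsilon_1^2$ and give this component the norm $\varepsilon_1^{-1}\|\cdot\|_{\ell^2}$. Both blocks of the variational equation that couple $\psi^0$ with $y$ then have norm $O(\varepsilon_1)$.

In a Neumann chain, the fields $\psi^k$, $k\ge1$, remain defined on $\mathbb Z$, while the cells partition $\{1,\dots,N\}$ and $\psi^0$ lives on the chain. We define $\Psi$ on the chain as the sum of the $\psi^k$ and all their images under repeated reflection at $1/2$ and $N+1/2$. This summation intertwines $L_0$ with its Neumann version, so Eq. (18) again yields solutions of Eq. (5). In the estimates, the images act as additional distant clusters. The rest of the proof covers both cases.

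*Attraction and confinement.* Fix a small $\Delta_1>0$. Since $\Lambda$ is an attractor, there are $\Delta_0<\Delta_1$ and $T_0$ with the following property. Cluster trajectories starting within $\Delta_0$ of $\Lambda$ stay within $\Delta_1/2$ of it, and they are within $\Delta_0/4$ after time $T_0$. Define

$$
\mathcal U=\{\operatorname{dist}(y_p,\Lambda)<\Delta_0\text{ for all }p,\quad \|\psi^0\|_{\ell^2}<\varepsilon_1^2\}.
$$

Apply Gronwall's inequality to each cluster separately, on time intervals of length $2T_0$. For small $\varepsilon_1$, every solution starting in $\mathcal U$ has all $y_p$ within $\Delta_1$ of $\Lambda$ for $\tau\ge0$, and within $\Delta_0/2$ for $\tau\ge T_0$.

Let $U_n$ be the set $\Sigma\mathcal U$, expressed in the original variables $A$. It is open in $\ell^2$, because $\psi^0$ can be varied. It does not depend on the time at which the change of variables is made, because $\mathcal U$ is rotation invariant.

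Along these solutions, $\psi^0\to0$ uniformly, and $\Psi$ stays in a compact subset of $\ell^2$ by Eq. (20). Hence the $\omega$-limit set $\mathcal A_n$ of $U_n$ is compact, invariant, and attracts $U_n$ uniformly. It lies inside $U_n$, since $\Sigma\mathcal U$ contains the ball of radius $\varepsilon_1^2$ around each $\Psi(\tau)$ with $\tau\ge T_0$. Equation (20) and the bound on the stationary state give statement 1.

*Expansion of volume.* By Eq. (11), we can fix $T$ with two properties.

- The time-$T$ map of the cluster system multiplies volume in $E$ by at least 4.
- Its minimal stretching factor in $E$, over all of $\Lambda$, is at least four times both $e^{-T/4}$ and the maximal norm of the quotient map.

Consider a solution starting in $\mathcal U$. At each time $lT$, choose a point of $\Lambda$ within $\Delta_1$ of each $y_p$. Let $E_l$ be the direct sum of the subspaces $E$ at these points, so that $\dim E_l=3n$.

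Gronwall's inequality and the uniform continuity of $E$ show that the derivative of the map from time $lT$ to $(l+1)T$ has the form

$$
\begin{pmatrix}M_{11}&M_{12}\\0&M_{22}\end{pmatrix}+o(1):\quad E_l\oplus E_l^\perp\to E_{l+1}\oplus E_{l+1}^\perp ,
$$

where

$$
|\det M_{11}|\ge4^n,\qquad \|M_{22}\|\,\|M_{11}^{-1}\|\le\tfrac14,\qquad \|M_{11}^{-1}\|+\|M_{12}\|\le C .
$$

The error tends to zero in operator norm as $\Delta_1,\varepsilon_1\to0$, uniformly in $n$.

Fix a small aperture $\vartheta$, and then take $\Delta_1$ and $\varepsilon_1$ small. The cone $\|v^\perp\|\le\vartheta\|v^\parallel\|$ around $E_l$ is mapped into the cone of aperture $\vartheta/2$ around $E_{l+1}$. On any $3n$-plane in the cone, volume is multiplied by at least

$$
4^n\big(1-C\vartheta-o(1)\big)^{3n}\ge2^n. \tag{22}
$$

This expansion must be transferred from the auxiliary fields to the lattice. For large $d$, the Gram matrix of the $f^k$ in $\ell^2$ is uniformly close to a multiple of the identity. The cones lie within a small angle of the span of the $f^k$, and $\Sigma$ is uniformly bounded. Therefore

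$$
\|\Sigma v\|_{\ell^2}\ge C^{-1}\|v\|\quad\text{for every vector }v\text{ in a cone}. \tag{23}
$$

*Lyapunov spectrum.* Let $s_k(\tau)$ be the singular values of the linearized evolution of Eq. (5). Equations (22) and (23) give

$$
s_1\cdots s_{3n}\ge C_n^{-1}\,2^{n\tau/T}.
$$

The right-hand side of Eq. (5) has a bounded derivative, so $s_1\le e^{C_1\tau}$, with $C_1\ge1/T$ independent of $n$. If $k-1\le n\ln2/(2C_1T)$, it follows that

$$
s_k^{\,3n-k+1}\ge s_k\cdots s_{3n}\ge C_n^{-1}\,2^{n\tau/(2T)} .
$$

Thus $\liminf\tau^{-1}\ln s_k\ge\ln2/(6T)$. The change from $\psi$ to $A$ and its inverse have derivatives bounded uniformly in time, and $\tau=5\epsilon t/\Omega$. This proves statement 2.

*Entropy.* Take a small flat closed $3n$-disc in $\mathcal U$, with $\psi^0=0$, centered on $\Lambda^n$ and parallel to $E_0$. Fix a point $x$ of the disc and a sufficiently small $\varepsilon_2>0$. Let $\mathcal B_l(x)$ consist of the points of the disc whose lattice trajectories stay within $\varepsilon_2$ of that of $x$ at the times $0,T,\dots,lT$.

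At each of these times, the difference of two solutions of Eq. (18) starting in $\mathcal B_l(x)$ lies in the cone attached to the trajectory of $x$. This holds initially. If it holds at one time, Eq. (23) bounds all such differences by $C\varepsilon_2$. The next step then differs from its linearization by a relative error $O(\varepsilon_2)$, so strict invariance of the cones completes the induction.

The image of $\mathcal B_l(x)$ at time $lT$ is therefore a Lipschitz graph over a bounded subset of $E_l$, and its volume is at most $C_n$. By Eq. (22), $\mathcal B_l(x)$ has volume at most $C_n2^{-nl}$. Hence the disc gives rise to at least a constant times $2^{nl}$ lattice trajectories that are $\varepsilon_2$-separated up to time $lT$.

The closure of the forward orbit of the disc is compact in $\ell^2$, and all its invariant measures are carried by $\mathcal A_n$. By the variational principle, the entropy on $\mathcal A_n$ is at least $n\ln2/T$ per unit of $\tau$. This proves statement 3 and completes the proof of the Theorem. ∎

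## 4. Conclusion

The parametrically driven damped DNLS lattice has exponentially confined chaotic attractors on its stable zero background. For an open set of parameters they coexist with arbitrarily large widths, and both the entropy and the number of positive Lyapunov exponents grow at least linearly with the width. Every nearby trajectory is unstable, so the chaos is not a transient and is not interrupted by periodic windows. The mechanism is the resonance between a soliton's internal mode and the phonon band. It turns the solitons into weakly dissipative oscillators, six of which reproduce the Lorenz attractor.

The parameter region is asymptotic. It lies near $\nu=-5\gamma+2\epsilon$, $\alpha/\epsilon=8/\sqrt{246}\approx0.51$, with $\gamma/\epsilon$ large, and we have not estimated its size. The patches constructed here are sparse and oscillate with small amplitude. The densely filled patches at moderate drive and the quasi-periodic chimeras reported in Ref. [6] are not covered by the Theorem.
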